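\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}\newcommand{\fc}{\mathfrak c}\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathcal P}\newcommand{\BB}{\mathcal B}
\newcommand{\QQ}{\mathcal Q}\newcommand{\DD}{\mathcal D}\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}\newcommand{\MM}{\mathcal M}\newcommand{\RR}{\mathcal R}
\newcommand{\tD}{\widetilde{\mathcal D}}\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\gt}{\widetilde{\mathfrak g}^*}\newcommand{\hX}{\widehat X}
\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}\newcommand{\ot}{\otimes}
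\newcommand{\Db}{\mathrm D^b}\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\md}{\mathrm{mod}}\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}\newcommand{\AS}{\operatorname{AS}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Singular localization for reductive Lie algebras at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Mirkovi\'c and Rumynin described modular representations of a reductive Lie algebra with a given, possibly singular, central character in terms of sheaves on a partial flag variety. They assumed Jantzen's standard hypotheses and $p\ne2$. We prove their theorem, including its description by coherent sheaves, for every connected reductive group and every prime. We also show that the remaining hypothesis for localization, which concerns the stabilizer of the weight, is necessary.

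The main step is a derived localization theorem over an arbitrary commutative ring. It requires only that one explicit product of shifted coroots be invertible.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{\bf Introduction}

The subject of this paper is the singular localization theorem of Bezrukavnikov, Mirkovi\'c and Rumynin \cite[Theorem 1.5.1]{BMR2}. It concerns a reductive group $G$ in characteristic $p$, and is proved there under the following assumptions: the derived subgroup $G'$ is simply connected, $p$ is odd and good for $G$, and $\g$ has a non-degenerate invariant form. We remove all of them and prove a converse. The first chapter develops localization over $\Z$, and the second one applies it in characteristic $p$.

To state the result, let $G$ be any connected reductive group over an algebraically closed field of any characteristic $p>0$, and let $U=U(\g)$. A partial flag variety $\PP=G/P$ carries a sheaf of algebras $\tD_\PP$, with a central reduction $\DD^\la_\PP$ for each weight $\la\in\h^*$. Let $W_\la$ be the stabilizer of $\la$ for the dot-action, and $W_\PP$ the Weyl group of the Levi factor of $P$. Theorem \ref{main} says that
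$$
\RG:\ \Db[\md^c(\DD^\la_\PP)]\longrightarrow\Db[\md^{fg}(U^\la)]
\quad\text{is an equivalence if and only if}\quad W_\la\subset W_\PP .
$$
The same criterion holds for modules with generalized character $\la$. If $\la$ is moreover $\PP$-unramified, then representations with a given generalized Frobenius character are derived equivalent to coherent sheaves supported on a parabolic Springer fiber.

Behind this is a statement valid over any commutative ring (Theorem \ref{affine}). Derived global sections identify $\tD_\PP$-modules with $\Gamma(\tD_\PP)$-modules as soon as one inverts
$$
\delta(\la)=\prod_{\al>0,\ \al\notin\Delta_L}\langle\la+\rho,\check\al\rangle ,
$$
where $\Delta_L$ is the set of roots of the Levi factor. At small primes the condition $\delta(\la)\neq0$ is weaker than $W_\la\subset W_\PP$, and the global sections can be larger than $U^\la$.

The proof in \cite{BMR2} begins by computing $\RG(\tD_\PP)$ from the structure theory of $\g^*$. Its answer is false in general: for $SL(2)$ and $p=2$ the map $U\to\Gamma(\DD_{\mathbb P^1})$ is not onto. We argue differently. A Bott--Samelson variety is used to show that $\RG(\tD_\PP)$ is a free $U$-module over $\Z$. We then take two operators which exist over $\Q$, a Weyl group action and a multiple of the projector to the diagonal, and show that they have no denominators. In both cases the reason is that the relevant associated graded ring is reduced modulo every prime. The second operator replaces the Calabi--Yau argument of \cite{BMR2}.

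\subsubsection{Earlier work}
The algebras $\tD_\PP$, the form of the theorem and the idea of splitting by translation to an unramified weight come from \cite{BMR1,BMR2}. We know of no earlier proof of the theorem at bad primes. Mathers \cite{Ma} studied the dual nilpotent cone of adjoint groups at certain primes that are not very good. Shi \cite{Shi} recently proved the Harish-Chandra isomorphism over every ring. He also uses the embedding of $U$ into $\Gamma(\tD_\PP)$ and a central extension of $G$; our proofs do not depend on his theorem.

In characteristic zero, singular localization is due to Backelin and Kremnizer \cite{BK}, and the composition of global sections and localization in families was described by Ben-Zvi and Nadler \cite{BN}. The Koszul complex is used here as in Hesselink \cite{He}. That the Steinberg variety is a complete intersection is well known, see \cite{BR}. The facts on baby Verma modules in \ref{baby} and \ref{dimension} are classical under restrictions on $p$, see \cite{FP,BG}; we give proofs which need no restrictions.

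\subsubsection*{Notation}
We write $\md^{qc}$, $\md^c$ and $\md^{fg}$ for quasi-coherent, coherent and finitely generated modules. A subscript $\la$ or $\chi$ selects the modules killed by a power of the corresponding maximal ideal of a central subalgebra. The Frobenius twist of $X$ is $X^{(1)}$, and we identify its points with those of $X$. Invariants are always taken for the group scheme.

\section{\bf Localization over the integers}

In this chapter objects without a subscript are defined over $\Z$. A subscript $k$ indicates the same construction over a commutative ring $k$.

\subsection{The algebras $\tD_\PP$}

\subsubsection{The group $G$}\label{group}
Let $G$ be a split connected reductive group scheme. Fix a maximal torus, a Borel and a parabolic subgroup $T\subset B\subset P$, and let $L\supset T$ be the Levi factor of $P$. The Lie algebras are $\h\subset\fb\subset\fp=\fl\oplus\fu$, and $\fn$ is the nilradical of $\fb$. Put $\BB=G/B$, $\PP=G/P$, $N=\dim\BB$ and $\ell=\dim\PP$ (relative dimensions).

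Let $\Lambda=X^*(T)$. As in \cite{BMR2}, the positive roots $\Delta^+$ are the weights of $\g/\fb$. Let $h_\al\in\h$ be the differential of the coroot $\check\al$, and choose root vectors with $[x_\al,x_{-\al}]=h_\al$. The group $W$ acts on $S=U(\h)$ by the dot-action $w\bullet\la=w(\la+\rho)-\rho$, and on $\bar S=\gr S$ in the usual way. Put
$$
\delta=\prod_{\al\in\Delta^+\setminus\Delta_L}\bigl(h_\al+\langle\rho,\check\al\rangle\bigr)\ \in\ S^{W_\PP}.
$$

If $G'$ is simply connected, every $h_\al$ is non-zero modulo every prime. In general there is an extension $G^+\to G$ by a central split torus such that $G^+$ has simply connected derived subgroup. It has the same flag schemes as $G$.

\subsubsection{The algebras and their centers}\label{algebras}
Let $\fu^\circ\subset\OO_\PP\ot\g$ be the bundle of nilradicals, with fibers $\fu_x$. The sheaf $\tD_\PP$ of \cite[1.2.2]{BMR2} is the quotient of the smash product $\OO_\PP\ot U$ by the two-sided ideal generated by $\fu^\circ$. Locally on $\PP$ it is $\DD_\PP\ot U(\fl)$, where $\DD_\PP$ denotes crystalline differential operators. For the PBW filtration, $\gr\tD_\PP$ is the sheaf of functions on the vector bundle
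$$
\gt_\PP=\{(x,\chi)\in\PP\times\g^*\ :\ \chi|_{\fu_x}=0\}.
$$
For a parabolic $B\subset Q\subset P$ and $\QQ=G/Q$ there are natural maps
$$
a:\QQ\to\PP,\qquad \varpi:\gt_\QQ\to\gt_\PP,\qquad \tD_\PP\to a_*\tD_\QQ .
$$
Put $A_\PP=\Gamma(\tD_\PP)$ and $\bar A_\PP=\Gamma(\gt_\PP,\OO)$. For $P=G$ these are $U$ and $\bar U=\Sym(\g)$.

Let $Z=U^G$ and $Z_L=U(\fl)^L$. Over any ring, $A_\PP^G=(U/\fu U)^P=Z_L$, because $U(\fl)$ is the part of $U/\fu U$ of weight zero for the central torus of $L$. This subalgebra is central in $\tD_\PP$. In the same way $\bar A_\PP^G=\Sym(\fl)^L$. The resulting maps $Z\to Z_L\to S=A_\BB^G$ are the Harish-Chandra homomorphisms.

\subsubsection{\bf Lemma}\label{steinberg}
{\em Work over an algebraically closed field $k$, and let $Y=\gt_\PP\times_{\g^*}\gt_\PP$.

(a) Let $Q\subset P$ have Levi factor $L'$, and let $\chi|_\fn=0$. Then $\varpi$ is \'etale at $(Q,\chi)$ if $\chi(h_\al)\neq0$ for all $\al\in\Delta_L\setminus\Delta_{L'}$.

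(b) $Y$ is a local complete intersection of dimension $\dim\g$.

(c) Suppose that all $h_\al$ are non-zero. Then $Y$ is reduced. The $G$-orbits of the points $(P,wP,\chi)$, where $w\in W$, $\chi\in\h^*$ and all $\chi(h_\al)\ne0$, form a dense subset.}

Here and below, elements of $\h^*$ are extended by zero on root spaces.

\begin{proof}
(a) The differential is bijective if the pairing $\chi([\cdot,\cdot])$ between $\fp/\mathfrak q$ and $\fu_Q/\fu$ is perfect. In bases of root vectors ordered by height, its matrix is triangular with diagonal entries $\chi(h_\al)$.

(b) The $G$-orbit of $(P,wP)$ in $\PP^2$ has dimension equal to the number of roots not occurring in $\fp\cap w\fp$. This is $\dim(\fu+w\fu)$. The fiber of $Y$ over this point is $(\fu+w\fu)^\perp$. So $Y$ is a finite union of irreducible strata of dimension $\dim\g$. It is locally cut out by $2\ell$ equations in $\PP^2\times\g^*$.

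(c) By (a), $Y\to\g^*$ is \'etale at the listed points, and each stratum contains some of them. Thus $Y$ is generically reduced, hence reduced by (b). The map $G\times\h^*\to\g^*$ is smooth at $(1,\chi)$. So the orbits in question fill a subset of dimension $\dim\g$ in each stratum.
\end{proof}

\subsection{Cohomology of $\tD_\PP$}

When $\g$ has a non-degenerate invariant form, $\fu^\circ$ is the cotangent bundle and the next lemma is the known computation of Hodge cohomology \cite[II.6.18]{Ja}. We need it without this identification.

\subsubsection{\bf Lemma}\label{hodge}
{\em Over any field, $H^j(\PP,\wedge^i\fu^\circ)=0$ for $i\ne j$.}

\begin{proof}
Take a reduced word $s_1\cdots s_\ell$ for the shortest element of $w_0W_\PP$. Let $\Sigma_j$ be the Bott--Samelson variety of sequences $(B=b_0,b_1,\dots,b_j)$ of Borel subgroups, in which $b_{i-1}$ and $b_i$ lie in a common minimal parabolic of type $s_i$. Then $\Sigma_j\to\Sigma_{j-1}$ is a $\mathbb P^1$-bundle, with relative canonical bundle $\omega_j$. The map $q:\Sigma=\Sigma_\ell\to\PP$ is an isomorphism over the big cell. We omit pull-backs along the tower from the notation.

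Let $\fn_j$ be the bundle of nilradicals of $b_j$, and $\fv_j$ that of the $j$-th minimal parabolic. Then $\fv_j$ is a subbundle of both $\fn_{j-1}$ and $\fn_j$, and $\fn_j/\fv_j\cong\omega_j$. Define vector bundles $\EE_j$ and maps $\phi_j:\fn_j\to\EE_j$ inductively. Put $\EE_0=0$, and let $\EE_j$ be the push-out of
$$
\fn_j\longleftarrow\fv_j\xrightarrow{\ \phi_{j-1}\ }\EE_{j-1}.
$$
Then $\EE_j$ is an extension of $\omega_j$ by $\EE_{j-1}$. At each point $\ker\phi_j=\fv_j\cap\ker\phi_{j-1}$, so this kernel lies in $\fn_0=\fn$. Put $\EE=\EE_\ell$ and restrict $\phi_\ell$ to a map $\phi:q^*\fu^\circ\to\EE$. Both bundles have rank $\ell$. Since $\fu_x\cap\fn=0$ for $x$ in the big cell, $\phi$ is generically bijective.

We have $\det\fu^\circ\cong\omega_\PP$ and $\det\EE\cong\omega_\Sigma$. Compose $\det\phi$ with the trace map of $q$ to get $\omega_\PP\to\mathrm Rq_*\omega_\Sigma\to\omega_\PP$. This is a scalar, and it is non-zero on the big cell. Hence the homomorphism of bigraded algebras
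$$
\bigoplus H^j(\PP,\wedge^i\fu^\circ)\longrightarrow\bigoplus H^j(\Sigma,\wedge^i\EE)
$$
is injective in bidegree $(\ell,\ell)$. By Serre duality, multiplication into this bidegree is a perfect pairing on the source. So the homomorphism is injective.

Finally, $\wedge^i\EE$ is filtered by the line bundles $\bigotimes_{j\in I}\omega_j$ with $|I|=i$. Pushing such a bundle down the tower, we see that it has cohomology only in degree $i$.
\end{proof}

\subsubsection{\bf Proposition}\label{free}
{\em (a) For $Q\subset P$, the complex $\mathrm R\varpi_*\OO$ is a trivial vector bundle in degree zero. The complex $\mathrm Ra_*\tD_\QQ$ is a free left $\tD_\PP$-module in degree zero. In both cases there is a finite basis of global sections which contains $1$.

In particular, $\OO_{\gt_\PP}$ and $\tD_\PP$ have no higher cohomology, and $A_\PP$ is a free $U$-module with a finite basis containing $1$. Moreover $\gr A_\PP=\bar A_\PP$. All this commutes with base change to any ring $k$.

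(b) $A_{\PP,\Q}=U_\Q\ot_{Z_\Q}Z_{L,\Q}$. Over $\Z$ we have $Z=S^W$, $Z_L=S^{W_\PP}$ and $\bar U^G=\bar S^W$.

(c) For any ring $k$ and any $Z_{L,k}$-module $M$,
$$\RG(\tD_{\PP,k}\ot_{Z_{L,k}}M)=A_{\PP,k}\ot_{Z_{L,k}}M .$$}

\begin{proof}
(a) By Lemma \ref{hodge}, the cohomology of $\wedge^i\fu^\circ$ over $\Z$ is a free group placed in degree $i$. It is a lattice in $H^i(\PP_\Q,\Omega^i)$. So $G$ acts on it trivially, and its rank is the Betti number $b_{2i}(\PP)$.

Apply this to the flag scheme $P/Q$ of $L$. We find that $\mathrm Ra_*\wedge^i(\fu^\circ_Q/a^*\fu^\circ)$ is a trivial bundle placed in degree $i$. The subbundle $\gt_\QQ\subset\gt_\PP\times_\PP\QQ$ has a Koszul resolution with these exterior powers in degrees $-i$. Hence $\mathrm R\varpi_*\OO$ sits in degree zero. It has a filtration by graded submodules which starts with $\OO\cdot1$ and has free quotients.

The case $P=G$ gives the vanishing of $H^{>0}(\gt_\QQ,\OO)$ for every $Q$. So, for general $P$, bases of the quotients lift to homogeneous global sections. This proves the claim for $\varpi$. The vanishing for associated graded sheaves implies $\mathrm R^{>0}a_*\tD_\QQ=0$, $\gr a_*\tD_\QQ=\varpi_*\OO$ and $\gr A_\QQ=\bar A_\QQ$. Lifts of our basis to $A_\QQ$ therefore form a basis of $a_*\tD_\QQ$. Base change holds since the sheaves and their cohomology are flat over $\Z$.

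(b) Over $\Q$, consider $\bar U\ot_{\bar S^W}\bar S^{W_\PP}\to\bar A_\PP$. Both sides are free graded $\bar U$-modules with $b_{2i}(\PP)$ generators in degree $i$. So the determinant is a constant. It is non-zero, since the map is an isomorphism over the regular semisimple locus. This gives the first claim.

By (a) we have $A_\BB\cap U_\Q=U$. An element of $S^W\subset A_\BB$ lies in $Z_\Q$ by the Harish-Chandra theorem in characteristic zero, hence in $Z$. The same argument applies to $L$ and to $\bar U$.

(c) We drop the subscript $k$. Let $V\subset\PP$ be an affine open set, or $V=\PP$. The \v Cech complex of $\tD_\BB$ on $a^{-1}V$ is a bounded complex of flat $S$-modules, with cohomology only in its lowest degree. So taking its cohomology commutes with tensoring by the $S$-module $S\ot_{Z_L}M$. It follows that $\RG(a_*\tD_\BB\ot_{Z_L}M)=A_\BB\ot_{Z_L}M$. By (a), $\tD_\PP$ is a direct summand of $a_*\tD_\BB$ as a sheaf of $Z_L$-modules.
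\end{proof}

\subsubsection*{Remark}
The argument for (c) also gives $H^{>0}(T^*\BB,\OO)=0$ in every characteristic. For good primes this is a theorem of Kumar, Lauritzen and Thomsen \cite{KLT}.

\subsubsection{\bf Proposition}\label{etale}
{\em Let $k$ be a field and let $\la\in\h^*_k$ satisfy $W_\la\subset W_\PP$. Then there is a multiple $f\in Z_L$ of $\delta$ with $f(\la)\ne0$, such that $Z_{L,k}[f^{-1}]$ is \'etale over $Z_k$ and
$$U_k\ot_{Z_k}Z_{L,k}[f^{-1}]\ \xrightarrow{\ \sim\ }\ A_{\PP,k}[f^{-1}].$$}

\begin{proof}
The group $W$ acts on the algebra $A_{\BB,\Q}=U_\Q\ot_{Z_\Q}S_\Q$ through the second factor. We claim that it preserves $A_\BB$. Let $p$ be a prime and $v_p$ the $p$-adic order with respect to the lattice $A_\BB$. The ring $A_\BB/p$ is a domain, because its associated graded consists of functions on an irreducible variety. So $v_p(uu')=v_p(u)+v_p(u')$. Now $w(A_\BB)$ is a finitely generated $U$-module, so $v_p$ is bounded below on it. It is also closed under taking powers, so $v_p\ge0$ on it. This proves the claim. As a consequence, the map
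$$\Tr(u)=\sum_{w\in W/W_\PP}w(u)$$
sends $A_\PP$ into $A_\BB\cap U_\Q=U$.

The inertia group of the prime ideal $\ker(\la:S\to k)$ is $W_\la$. Since it lies in $W_\PP$, the extension $S^W\subset S^{W_\PP}$ is \'etale at this point \cite[V, Proposition 2.2]{SGA}. Also $\delta(\la)\neq0$, since $\langle\la+\rho,\check\al\rangle=0$ implies $s_\al\in W_\la$. So we can choose a multiple $f$ of $\delta$ with $f(\la)\ne0$ and with $Z_L[f^{-1}]$ \'etale over $Z$.

Clear denominators in the separability idempotent of this extension, and replace $f$ by a power. We get an element $\sum y_i\ot z_i\in Z_L\ot_ZZ_L$ which is killed by all $y\ot1-1\ot y$ and satisfies $\sum y_iz_i=f$. For $w\in W$ we have $(wy-y)\sum w(y_i)z_i=0$ in the domain $S$. So $\sum w(y_i)z_i=0$ for $w\notin W_\PP$. By \ref{free}(b) it follows that
$$fu=\sum\Tr(uy_i)z_i\qquad\text{for all }u\in A_\PP .$$
Thus $U\ot_ZZ_L[f^{-1}]\to A_\PP[f^{-1}]$ is surjective. It is injective, because its source is torsion-free and it is bijective over $\Q$.

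Tensor this isomorphism with $k$ and take $G$-invariants. Invariants commute with the flat extension $Z\to Z_L[f^{-1}]$, so $Z_k\ot_ZZ_L[f^{-1}]=Z_{L,k}[f^{-1}]$. Both assertions follow.
\end{proof}

\subsection{Derived affinity}

For an affine open $V\subset\PP$ write $D_V=\tD_\PP(V)$. Given two such sets, consider the multiplication map of $(D_V,D_{V'})$-bimodules
$$m:\ K=D_V\ot_UD_{V'}\longrightarrow D_{V\cap V'} .$$

\subsubsection{\bf Lemma}\label{kernel}
{\em (a) $D_V$ has flat dimension at most $\ell$ over $U$, and $\Tor^U_i(D_V,D_{V'})=0$ for $i>0$.

(b) If $G'$ is simply connected, there is a bimodule map $\iota:D_{V\cap V'}\to K$ with $m\iota=\delta$. It is compatible with shrinking $V'$.}

\begin{proof}
(a) The Koszul resolution shows that $\gr D_V$ has flat dimension at most $\ell$ over $\bar U$. By \ref{steinberg}(b), the equations of $Y$ form a regular sequence in every fiber over $\Z$. So $Y$ is flat over $\Z$ and $\Tor_{>0}^{\bar U}(\gr D_V,\gr D_{V'})=0$. The spectral sequence of a filtered resolution gives (a). It also shows that $\gr K$ is the ring of functions on the part of $Y$ over $V\times V'$. Hence $K$ is torsion-free and $\gr(K/p)=(\gr K)/p$.

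(b) The map $\gr m$ is restriction of functions to the diagonal of $Y$. So $m$ is surjective.

\emph{An operator over $\Q$.} The form $\sum_{w\in W/W_\PP}w(yz/\delta)$ is a perfect pairing on the free $S^W_\Q$-module $S_\Q^{W_\PP}$; this is Poincar\'e duality for the coinvariant algebra, cf.\ \cite{De}. It has degree $-\ell$ for the grading centered at $-\rho$. Take dual homogeneous bases $y_i,z_i$, so that $\deg y_i+\deg z_i=\ell$, and put $e=\sum y_i\ot z_i$. Then $(y\ot1)e=(1\ot y)e$ for all $y$. By linear independence of field embeddings,
$$
\sum w(y_i)z_i=\begin{cases}\delta,&w\in W_\PP,\\0,&w\notin W_\PP.\end{cases}
$$
So $e\kappa=\sum y_i\kappa z_i$ is a bimodule endomorphism of $K_\Q$ satisfying
\begin{equation}\label{square}
e^2=\delta e,\qquad me=\delta m .
\end{equation}
Here $\delta$ acts from the left.

\emph{The operator $e$ kills $\ker m$.} Let $\bar e$ and $\bar\delta$ be the degree $\ell$ symbols of $e$ and $\delta$, viewed as functions on $Y_\Q$. At the points listed in \ref{steinberg}(c), $\bar\delta$ is non-zero, and $\bar e$ vanishes if $w\notin W_\PP$. Since $Y_\Q$ is reduced, $\bar\delta$ is not a zero divisor and $\bar e$ annihilates the ideal of the diagonal.

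Suppose that $\kappa\in e(\ker m)$ is non-zero, with symbol $\bar\kappa\ne0$. By \eqref{square}, $m\kappa=0$ and $e\kappa=\delta\kappa$. The first equation gives $\bar e\bar\kappa=0$. The second one gives $\bar e\bar\kappa=\bar\delta\bar\kappa\neq0$. This is a contradiction.

\emph{The operator $e$ preserves $K$.} The bimodule $K$ is generated by $1\ot1$, so it suffices to show that $e(1\ot1)\in K$. If not, then for some prime $p$ and some $r>0$ the element $\kappa=p^re(1\ot1)$ lies in $K_{(p)}$ but not in $pK_{(p)}$. The endomorphism $p^re$ preserves $K_{(p)}$.

Let $t$ be the degree of the image of $\kappa$ in $K/p$, and $\bar\kappa\neq0$ its symbol. Write this image as $\sum u_j\ot u'_j$ with $\deg u_j+\deg u'_j\le t$. Then $p^re\kappa\equiv\sum u_j\kappa u'_j$ modulo $p$, and the symbol of this element in degree $2t$ is $\bar\kappa^2$. It is non-zero, because $Y_{\Fp}$ is reduced by \ref{steinberg}(c). But \eqref{square} gives $p^re\kappa=p^r\delta\kappa\equiv0$, a contradiction.

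We can now define $\iota(m\kappa)=e\kappa$.
\end{proof}

\subsubsection{\bf Proposition}\label{kills}
{\em Let $G$ be arbitrary and let $\FF$ be a bounded above complex of quasi-coherent $\tD_\PP$-modules. If $\mathrm R^i\Gamma(\FF)=0$ for all $i<n$, then $\delta$ annihilates the sheaves $\mathcal H^i(\FF)$ for $i<n-\ell$.}

\begin{proof}
The algebra $\tD_\PP$ is a quotient of the corresponding algebra for $G^+$, compatibly with $\delta$. So we may assume that $G'$ is simply connected. We may also assume that the terms of $\FF$ are direct sums of modules induced from line bundles. Their sections over an affine open $V'$ are then projective $D_{V'}$-modules.

Let $C^\bullet$ be the \v Cech complex of $\FF$ for a finite affine cover, and fix an affine open $V$. By \ref{kernel}(a), the complex $D_V\ot_UC^\bullet$ represents $D_V\ot^{\mathrm L}_U\RG(\FF)$ and has no cohomology in degrees below $n-\ell$. Its terms are sums of modules $K\ot_{D_{V'}}\FF^j(V')$. Let $C^\bullet_V$ be the \v Cech complex for the induced cover of $V$. Its terms are the corresponding sums of $D_{V\cap V'}\ot_{D_{V'}}\FF^j(V')$. So $\iota$ and $m$ give maps of complexes
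$$C^\bullet_V\longrightarrow D_V\ot_UC^\bullet\longrightarrow C_V^\bullet$$
with composition $\delta$. Since $H^i(C_V^\bullet)=\mathcal H^i(\FF)(V)$, the claim follows.
\end{proof}

\subsubsection{\bf Theorem}\label{affine}
{\em Let $k$ be a commutative ring, and $C$ a commutative $Z_{L,k}$-algebra in which $\delta$ is invertible. Put $\RR=\tD_{\PP,k}\ot_{Z_{L,k}}C$ and $A=A_{\PP,k}\ot_{Z_{L,k}}C$. Then $\RG(\RR)=A$, and
$$\RG:\ \Db[\md^{qc}(\RR)]\longrightarrow\Db[\md(A)]$$
is an equivalence, with inverse $\mathcal L=\RR\ot^{\mathrm L}_A-$.}

\begin{proof}
The first claim is \ref{free}(c). On bounded above derived categories $\mathcal L$ is left adjoint to $\RG$. The unit of adjunction is an isomorphism, as one sees on free resolutions. So $\RG$ kills the cone of the counit. This cone is a complex of $\tD_\PP$-modules on which $\delta$ is invertible, so it is zero by Proposition \ref{kills}. If $M$ is bounded, then $\RG(\mathcal LM)=M$ and the same proposition shows that $\mathcal LM$ is bounded.
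\end{proof}

\section{\bf Localization in prime characteristic}

From now on everything is over an algebraically closed field $k$ of characteristic $p>0$, and the subscript $k$ is omitted. There is no assumption on $G$ or $p$.

\subsection{Central characters}

\subsubsection{The Frobenius center}\label{frob}
The elements $\xi^p-\xi^{[p]}$, $\xi\in\g$, generate a central subalgebra $\OO(\g^{*(1)})$ of $U$. We write $U_\chi$ for the reduction at $\chi\in\g^{*(1)}$. For the torus, this embedding corresponds to the Artin--Schreier map $\AS:\h^*\to\h^{*(1)}$. Throughout, $\nu=\AS(\la)$. We have $\AS(w\bullet\la)=w\nu$, and $\nu(h_\al)=0$ exactly when $\langle\la+\rho,\check\al\rangle\in\Fp$. Stabilizers of $\la$ refer to the dot-action, and those of $\nu$ to the usual one.

Together with $p$-th powers of functions, the same elements make $\tD_\PP$ a locally free algebra over $X_\PP=(\gt_\PP)^{(1)}$. Under a local isomorphism $\tD_\PP\cong\DD_\PP\ot U(\fl)$, the functions on $X_\PP$ become the tensor product of the two Frobenius centers \cite[1.2.1]{BMR2}. The first factor is an Azumaya algebra of rank $p^{2\ell}$ over its center \cite[Theorem 2.2.3]{BMR1}.

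A weight $\la$ defines maximal ideals of $Z$ and of $Z_L$; the latter is denoted $\fm_\la$. Put $U^\la=U\ot_Zk_\la$ and $\DD^\la_\PP=\tD_\PP/\fm_\la\tD_\PP$.

\subsubsection{Baby Verma modules}\label{baby}
For $w\in W$ put
$$M_w(\la)=U_\nu\ot_{U_\nu(w\fb)}k_{\la+\rho+w\rho}.$$
Twisting $M_1(\la)$ by a representative of $w$ gives $M_w(w\bullet\la)$. Let $x\in\BB$ be the base point. The module $\DD^\la_\BB\ot_\OO k_x$ is the Verma module induced from the character $\la+2\rho$ of $\fb$, the shift being the character of $\det T_x\BB$ (cf.\ \cite[3.1]{BMR1}). So its quotient $M_1(\la)$ is the space of sections of a $\DD^\la_\BB$-module supported at $x$.

\subsubsection*{\bf Lemma}
{\em (a) For every $w$ there is a non-zero homomorphism $M_w(\la)\to M_1(\la)$.

(b) If $\langle\la+\rho,\check\al\rangle\notin\Fp^\times$ for all roots $\al$, then $M_1(\la)$ is simple.}

\begin{proof}
Let $v_w$ be the generator of $M_w(\la)$. For a simple root $\al$ put $\beta=w\al$. The vector $x_\beta^{p-1}v_w$ is killed by $ws_\al\fn$ and has weight $\la+\rho+ws_\al\rho$. So it defines a map $M_{ws_\al}(\la)\to M_w(\la)$. Compose these maps along a reduced word. The image of $v_w$ in $M_1(\la)$ is a product of $(p-1)$-st powers of distinct positive root vectors applied to $v_1$. It is non-zero, which proves (a).

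A computation in rank one gives
$$x_{-\beta}^{p-1}x_\beta^{p-1}v_w=\pm(p-1)!\prod_{j=1}^{p-1}\bigl(\langle\la+\rho,\check\beta\rangle+j\bigr)v_w .$$
So in case (b) all these maps are surjective, and the image of $v_{w_0}$ generates $M_1(\la)$. Now $M_1(\la)$ is free of rank one over the restricted enveloping algebra of $w_0\fn$, which is a local Frobenius algebra. The image of $v_{w_0}$ spans the socle for this algebra, so it lies in every non-zero submodule.
\end{proof}

\subsubsection{The Harish-Chandra center}\label{HC}
By \ref{free}(a), $Z$ embeds into $S$. It acts on $M_1(\la)$ through $\la$, and on $M_w(\la)$ through $w^{-1}\bullet\la$. So $Z\subset S^W$ by Lemma \ref{baby}(a). By \ref{free}(b), $Z$ contains the reductions of all integral invariants. Therefore $S$ is finite over $Z$, and the closed points of $\Spec Z$ are the orbits of $(W,\bullet)$. (In fact $Z=S^W$ \cite{Shi}.)

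In the same way, the closed points of $\fc=\Spec\OO(\g^{*(1)})^G$ are the $W$-orbits in $\h^{*(1)}$. We say that $\chi$ \emph{lies over} $\nu$ if its image in $\fc$ is $W\nu$. All this applies to $L$ as well, and gives a variety $\fc_L$ with a map $X_\PP\to\fc_L$. Let $\fm_\nu\subset\OO(\fc_L)$ be the ideal of $W_\PP\nu$.

\subsubsection{\bf Lemma}\label{dimension}
{\em Let $\chi$ lie over $\nu$, and let $U_{\chi,\la}$ be the direct factor of $U_\chi$ on which $Z$ has generalized character $\la$.

(a) Some conjugate of $\chi$ vanishes on $\fn$ and restricts to $\nu$ on $\h$.

(b) $\dim U_{\chi,\la}=p^{2N}[W_\nu:W_\la]$.

(c) If $\langle\la+\rho,\check\al\rangle\notin\Fp^\times$ for all roots $\al$, then every simple $U_{\chi,\la}$-module has dimension $p^N$.}

\begin{proof}
(a) The map $\gt_\BB\to\g^*$ is proper, and dominant by \ref{free}(a). So we may assume $\chi|_\fn=0$, and then $\nu'=\chi|_\h$ lies in $W\nu$. It suffices to show that $\nu'$ can be replaced by $s_\al\nu'$ for a simple root $\al$. If $\nu'(h_\al)=0$, then $s_\al\nu'=\nu'$. Otherwise, conjugating by the root subgroup of $-\al$ we can achieve $\chi(x_\al)=0$. Then conjugate by $s_\al$.

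(b) Take $\chi$ as in (a). Induce a composition series of the regular $U_\chi(\fb)$-module. This filters $U_\chi$ by the modules $U_\chi\ot_{U_\chi(\fb)}k_{\eta+2\rho}$ with $\AS(\eta)=\nu$. Each has dimension $p^N$, occurs $p^N$ times, and has central character $\eta$. Exactly $[W_\nu:W_\la]$ of the weights $\eta$ lie in $W\bullet\la$.

(c) A simple module is a quotient of one of these induced modules, with $\eta\in W\bullet\la$. A cocharacter of $T$ contracts $\chi$ to $\nu$, and so degenerates the induced module to $M_1(\eta)$. The latter is simple by Lemma \ref{baby}(b), and simplicity is an open condition.
\end{proof}

\subsection{Splitting on parabolic Springer fibers}

\subsubsection{Unramified weights}\label{unr}
Call $\la$ \emph{$\PP$-unramified} if
\begin{itemize}
\item[(U1)] $\langle\la+\rho,\check\al\rangle\notin\Fp^\times$ for all $\al\in\Delta_L$, and
\item[(U2)] $(W_\PP)_\la=(W_\PP)_\nu$.
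\end{itemize}
Under the hypotheses of \cite{BMR2} these two conditions are equivalent, and give the notion used there. An integral weight (one with $\nu=0$) is $\PP$-unramified exactly when $\langle\la+\rho,\check\al\rangle=0$ for all $\al\in\Delta_L$.

Fix $\chi$ over $\nu$. The \emph{parabolic Springer fiber} $\PP^{(1)}_{\chi,\nu}$ is the fiber of $X_\PP\to\g^{*(1)}\times\fc_L$ over $(\chi,W_\PP\nu)$. Let $\widehat O$ be the completed local ring of $\g^{*(1)}$ at $\chi$. The algebras $\OO(\fc_L)$ and $Z_L$ are finite over $\OO(\fc)$, so they provide idempotents after base change to $\widehat O$. In this way we get an open and closed subscheme $\hX_{\PP,\nu}$ of $X_\PP\times_{\g^{*(1)}}\Spec\widehat O$, whose closed fiber is set-theoretically $\PP^{(1)}_{\chi,\nu}$. We also get a direct factor $\hD_{\PP,\la}$ of the pull-back of $\tD_\PP$, which is a vector bundle on $\hX_{\PP,\nu}$.

By \ref{frob}, the fiber of $\hD_{\PP,\la}$ at a closed point is $\Mat_{p^\ell}(k)\ot U(\fl)_{\chi',\la}$ for some $\chi'$ over $\nu$. If $\la$ is $\PP$-unramified, Lemma \ref{dimension} for $L$ shows that $U(\fl)_{\chi',\la}$ is a matrix algebra of size $p^{N-\ell}$. So in this case $\hD_{\PP,\la}$ is an Azumaya algebra of rank $p^{2N}$.

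\subsubsection{\bf Lemma}\label{lattice}
{\em Assume that $G'$ is simply connected and $\la$ satisfies {\rm(U1)}. Let $\Psi$ be the set of coroots on which $\la+\rho$ takes values in $\Fp$, and put $\Psi_0=\Psi\cap\check\Delta_L$. There is $\mu\in\Lambda$ which vanishes on $\Psi_0$ and agrees with $\la+\rho$ modulo $p$ on $\Psi$.}

\begin{proof}
View $\xi=\la+\rho$ as a homomorphism from the coroot lattice to $k$. It vanishes on $\Psi_0$. The set $\Psi$ is a root subsystem. Put $\Xi=X_*(T)\cap\Q\Psi$ and $\Xi_0=X_*(T)\cap\Q\Psi_0$. The coroot lattice is saturated in $X_*(T)$. By \cite[VI, \S1, Proposition 24]{Bou}, $\Xi$ is therefore spanned by coroots, and $\Z\Psi\cap\Q\Psi_0=\Z\Psi_0$.

We claim that $p\,\Xi\subset\Z\Psi$. Let $\gamma\in\Xi$ be a coroot. Its orbit under the Weyl group of $\Psi$ lies in $\gamma+\Z\Psi$ and has sum zero. Choose a shortest non-empty sequence $\gamma_1,\dots,\gamma_n$ in this orbit with sum zero. It can be ordered so that the partial sums $\sigma_j$, $0<j<n$, are coroots. Indeed, the remaining terms add up to $-\sigma_j$, so one of them has negative scalar product with $\sigma_j$. Adding it gives a coroot or zero, and zero occurs only at the last step, by minimality.

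Modulo $\Z\Psi$ we have $\sigma_j\equiv j\gamma$ and $n\gamma\equiv0$. So $p\gamma$ is congruent to $0$ or to a coroot $\sigma_j$. In the latter case $\xi(\sigma_j)\in p\,\xi(\gamma)+\Fp=\Fp$, so $\sigma_j\in\Psi$. This proves the claim.

Now suppose that $y\in\Z\Psi$, $y_0\in\Xi_0$ and $y+y_0=pz$ with $z\in X_*(T)$. Then $z\in\Xi$. By the claim $y_0\in\Z\Psi\cap\Q\Psi_0=\Z\Psi_0$, so $\xi(y)=0$. Hence $y+y_0\mapsto\xi(y)$ is a well-defined $\Fp$-valued functional on the image of $\Z\Psi+\Xi_0$ in $X_*(T)/p$. Extend it to $X_*(T)/p$. The extension vanishes on the saturated sublattice $\Xi_0$, so it lifts to a character $\mu$ vanishing on $\Xi_0$.
\end{proof}

\subsubsection{\bf Proposition}\label{split}
{\em Let $\la$ be $\PP$-unramified.

(a) $\hD_{\PP,\la}\cong\mathcal End(\MM)$ for a vector bundle $\MM$ on $\hX_{\PP,\nu}$.

(b) The ideals $\fm_\la$ and $\fm_\nu$ generate the same ideal of $\hD_{\PP,\la}$.}

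\begin{proof}
(a) It suffices to find a $\hD_{\PP,\la}$-module which is a vector bundle of rank $p^N$. Pull $\la$ and $\chi$ back to $G^+$; conditions (U1) and (U2) are unchanged. The restriction to $\hX_{\PP,\nu}$ of the Azumaya algebra for $G^+$ surjects onto $\hD_{\PP,\la}$, and both have the same rank. So we may assume that $G'$ is simply connected.

Take $\mu$ from Lemma \ref{lattice}. Replacing $\la$ and $\mu$ by conjugates under $W_\PP$, we may assume that $\mu$ is dominant for $L$. The roots of $L$ whose coroots are orthogonal to $\mu$ are then the roots of the Levi factor $L'$ of a standard parabolic $Q\subset P$. So $\mu$ is a character of $Q$, and
\begin{equation}\label{nonzero}
\nu(h_\al)\ne0\qquad\text{for }\al\in\Delta_L\setminus\Delta_{L'} .
\end{equation}

\emph{A splitting on $\QQ$.} The weight $\la'=\la-d\mu$ satisfies the hypothesis of \ref{dimension}(c), and $\AS(\la')=\nu$. Consider the direct factor of $U\ot_{\OO(\g^{*(1)})}\widehat O$ corresponding to $\la'$. Modulo its radical, it is a product of copies of $\Mat_{p^N}(k)$. Lifting matrix units, we get a unital homomorphism from $\Mat_{p^N}(\widehat O)$ to this factor, and hence to $\hD_{\QQ,\la'}$.

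The weight $\la'$ is $\QQ$-unramified, since $(W_\QQ)_\nu$ fixes both $\la$ and $\mu$. So $\hD_{\QQ,\la'}$ is Azumaya of rank $p^{2N}$, and it must equal $\Mat_{p^N}(\OO)$. Let $\MM'$ be its standard module. Tensoring over $\OO_\QQ$ with the line bundle $\OO_\QQ(\mu)$ shifts the Harish-Chandra character by $d\mu$. Locally on $\QQ$ it does not change the action of the Frobenius center. So $\MM''=\OO_\QQ(\mu)\ot\MM'$ is a $\hD_{\QQ,\la}$-module, locally free of rank $p^N$ on $\hX_{\QQ,\nu}$.

\emph{Descent to $\PP$.} Consider the proper map $\varpi:\hX_{\QQ,\nu}\to\hX_{\PP,\nu}$. It is \'etale by \eqref{nonzero}, \ref{steinberg}(a) and \ref{dimension}(a) for $L'$. It is surjective by \ref{dimension}(a) for $L$. We show that it has a section.

Put $F=\Gamma(\hX_{\PP,\nu},\OO)$ and $E=\Gamma(\hX_{\QQ,\nu},\OO)$. The ring $F$ is finite over $\widehat O$, so it is a product of complete local rings with residue field $k$. By \ref{free}(a), $\varpi_*\OO$ is a direct summand of a trivial bundle. Hence $E$ is a finite projective $F$-module and $\varpi_*\OO=\OO\ot_FE$. Thus $\varpi$ is the base change of $\Spec E\to\Spec F$ along the surjection $\hX_{\PP,\nu}\to\Spec F$. It follows that $\Spec E\to\Spec F$ is finite, \'etale and surjective, so it has a section. Let $\sigma$ be the induced section of $\varpi$.

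The map $\tD_\PP\to a_*\tD_\QQ$ respects both central subalgebras. So $\MM=\sigma^*\MM''$ is a $\hD_{\PP,\la}$-module, locally free of rank $p^N$.

(b) Let $C$ be the completion of $\OO(\fc_L)$ at $\fm_\nu$, and $C'=\OO(\fl^{*(1)})\ot_{\OO(\fc_L)}C$. Let $H$ be the direct factor of $U(\fl)\ot_{\OO(\fc_L)}C$ corresponding to $\la$. By flatness, $(C')^L=C$ and $H^L$ is the completion of $Z_L$ at $\fm_\la$.

As noted in \ref{unr}, $H$ is Azumaya over $C'$ at the points over $\fm_\nu$. The locus where it is not Azumaya is therefore a closed invariant subset of $\Spec C'$ disjoint from the closed fiber. By geometric reductivity \cite{Ha}, some invariant function vanishes on this locus and equals $1$ on the closed fiber. Such a function is a unit of $C$, so the locus is empty. Hence the center of $H$ is $C'$. Since $H^L$ is central, $H^L=C$, and (b) follows.
\end{proof}

\subsection{Equivalences}

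We can now state the main result.

\subsubsection{\bf Theorem}\label{main}
{\em Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$. Let $\PP$ be a partial flag variety and $\la\in\h^*$.

(a) The following are equivalent:
\begin{itemize}
\item[(i)] $W_\la\subset W_\PP$;
\item[(ii)] $\RG:\Db[\md^c_\la(\tD_\PP)]\to\Db[\md^{fg}_\la(U)]$ is an equivalence;
\item[(iii)] $\RG:\Db[\md^c(\DD^\la_\PP)]\to\Db[\md^{fg}(U^\la)]$ is an equivalence.
\end{itemize}

(b) If these conditions hold, then for every $\chi$ over $\nu=\AS(\la)$ the two functors restrict to equivalences
$$
\Db[\md^c_{\la,\chi}(\tD_\PP)]\cong\Db[\md^{fg}_{\la,\chi}(U)],\qquad
\Db[\md^c_{\chi}(\DD^\la_\PP)]\cong\Db[\md^{fg}_{\chi}(U^\la)] .
$$

(c) If in addition $\la$ is $\PP$-unramified, then
$$
\Db[\md^{fg}_{\la,\chi}(U)]\cong\Db[\Coh_{\PP^{(1)}_{\chi,\nu}}(X_\PP)],\qquad
\Db[\md^{fg}_{\chi}(U^\la)]\cong\Db[\Coh_{\PP^{(1)}_{\chi,\nu}}(X_\PP\times_{\fc_L}\nu)] .
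$$
The subscripts on the right denote set-theoretic support.}

Part (a) is proved in \ref{proofa}.

\subsubsection*{\bf Corollary}
{\em Under the assumptions of (c), the Grothendieck group of finite dimensional $U_{\chi,\la}$-modules is isomorphic to that of coherent sheaves on $\PP^{(1)}_{\chi,\nu}$. Its rank is the number of simple $\g$-modules with Harish-Chandra character $\la$ and Frobenius character $\chi$.}

\subsubsection{Parts (b) and (c) follow from (a)}\label{reduce}
We use a standard consequence of the Artin--Rees lemma \cite[1.4.1]{BMR2}. For the algebras considered here and a central ideal $I$, the bounded derived category of coherent modules killed by a power of $I$ embeds fully into that of all coherent modules. Its image consists of the objects whose identity morphism is killed by a power of $I$. The equivalences in (a) are linear over $\OO(\g^{*(1)})$, so (b) follows.

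Objects of $\md^c_{\la,\chi}(\tD_\PP)$ are the coherent $\hD_{\PP,\la}$-modules supported on the closed fiber. By \ref{split}(a), the functor $\MM\ot-$ identifies them with coherent sheaves on $X_\PP$ supported on $\PP^{(1)}_{\chi,\nu}$. By \ref{split}(b), modules killed by $\fm_\la$ correspond to sheaves killed by $\fm_\nu$. This proves (c), and the corollary follows by d\'evissage.

\subsection{Proof of Theorem \ref{main}(a)}\label{proofa}

\subsubsection{Sufficiency}
Assume (i), and take $f$ from Proposition \ref{etale}. Apply Theorem \ref{affine} to $C=Z_L[f^{-1}]$ and to $C=Z_L/\fm_\la$. By Proposition \ref{etale}, the algebra $A$ is $U\ot_ZZ_L[f^{-1}]$ in the first case and $U^\la$ in the second.

In both cases the equivalence matches complexes with coherent cohomology and complexes with finitely generated cohomology. Indeed, $\RG$ preserves finiteness because $X_\PP\to\g^{*(1)}$ is proper, and $\mathcal L$ does because $A$ is Noetherian. The second case gives (iii).

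In the first case the equivalence is $Z_L$-linear. As in \ref{reduce}, it restricts to the derived categories of modules killed by a power of $\fm_\la$. On the geometric side these modules form $\md^c_\la(\tD_\PP)$. Since $Z\to Z_L$ is \'etale at $\fm_\la$, it induces an isomorphism of completions. So on the algebraic side they form $\md^{fg}_\la(U)$. This gives (ii).

\subsubsection{Necessity}
Suppose that $w\in W_\la\setminus W_\PP$. By \ref{baby}, there is a $\DD^\la_\BB$-module supported at the base point with space of sections $M_1(\la)$. Its translate by $w$ is a $\DD^\la_\BB$-module supported at $wB$, with space of sections $M_w(w\bullet\la)=M_w(\la)$.

The direct images of these two modules are coherent $\DD^\la_\PP$-modules supported at the distinct points $P$ and $wP$ of $\PP$. So there is no non-zero morphism between them. They have no higher cohomology, and by Lemma \ref{baby}(a) there is a non-zero map between their global sections. Hence neither functor in (ii) and (iii) is full. \qed

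\subsubsection{Examples}
(1) Let $G$ be of type $E_8$ and $p=5$. Integral central characters correspond to the $15$ solutions of $\sum_{i=0}^8a_ic_i=5$ in non-negative integers $c_i$, where the $a_i$ are the labels of the affine Dynkin diagram. The stabilizer is generated by the reflections at the nodes with $c_i=0$. It is conjugate to some $W_\PP$ when the labels of the other nodes have greatest common divisor $1$. This holds for $14$ solutions, and all parts of the theorem apply to them. For the last one the stabilizer has type $A_4\times A_4$. It lies in no proper parabolic subgroup, so by (a) this character admits no localization with $P\neq G$.

(2) Let $G=SL(p)$, $\PP=\BB$ and $\la=0$. All positive coroots have height less than $p$, so $\delta(0)\ne0$. By Theorem \ref{affine}, $\BB$ is derived affine for $\DD_\BB$. But a $p$-cycle fixes $\rho\in\h^*$, so $W_\la\neq1$ and the resulting category is not that of $U^0$-modules under $\RG$. The criteria of Theorems \ref{affine} and \ref{main} are thus different.

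\end{document}
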